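\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf\Large Plurisubharmonic and Dyadic Characterizations\\
of Traces of Bloch Functions
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 30H30; Secondary 30E05, 32A12, 32U05.
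\endgraf \emph{Key words and phrases}. Bloch space, trace,
interpolating sequence, analytic selection, plurisubharmonic envelope,
dyadic martingale.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract}\quad
We characterize the restrictions of Bloch functions to an arbitrary
subset $E$ of the unit disc. A monotone iteration, which uses only
circle means and the hyperbolic distance, assigns a critical constant
$M_E(w)$ to any $w:E\to\C$, and we prove that
\[
M_E(w)\le\inf\left\{\|f\|_{\B}:f|_E=w\right\}\le\frac8\pi M_E(w).
\]
The main tool is a selection theorem for hyperbolically Lipschitz
families of convex sets with plurisubharmonic support function.
For interpolating sequences, where the trace problem was posed by
Dayan, Llinares and Perfekt, we obtain more explicit answers.
A recursion on dyadic arcs describes the real parts of traces on every
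such sequence. The same recursion describes the complex traces under a
strengthening of the Carleson condition, and the strengthening is sharp.
We also show that the two necessary conditions found by these authors
are not sufficient, which answers their question, and that a trace
space need not be closed under complex conjugation.
The general characterization extends to analytic H\"older spaces.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The \emph{Bloch space} $\B$ consists of the analytic functions $f$ on
the unit disc $\D$ such that
\[
\|f\|_{\B}:=\sup_{z\in\D}(1-|z|^2)|f'(z)|<\infty.
\]
For $z,\zeta\in\D$, let
\[
\rho(z,\zeta):=\left|\frac{z-\zeta}{1-\bar\zeta z}\right|,\quad
d(z,\zeta):=\frac12\log\frac{1+\rho(z,\zeta)}{1-\rho(z,\zeta)},\quad
\ell(z,\zeta):=\log\frac1{1-\rho(z,\zeta)^2}.
\]
The seminorm $\|f\|_\B$ is the Lipschitz constant of $f$ with respect
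to the hyperbolic distance $d$. Describing the \emph{trace space}
$\B|_E:=\{f|_E:f\in\B\}$ of a set $E\subset\D$ is therefore a Lipschitz
extension problem in which the extension has to be analytic.
The following results form the background of this problem.

\begin{itemize}
\item Carleson \cite{c58} proved that every bounded function on a
sequence $Z=\{z_n\}$ extends to a function in $H^\infty$ if and only if
$Z$ is \emph{separated}, that is, $\inf_{k\ne n}\rho(z_k,z_n)>0$, and
\begin{equation}\label{carleson}
\sup_{z\in\D}\sum_n e^{-\ell(z,z_n)}<\infty;
\end{equation}
see \cite[Chapters VI and VII]{g07} for this form of the theorem.
We call these sequences \emph{interpolating}. Since $H^\infty\subset\B$,
bounded errors on them can always be corrected within $\B$.

\item Sundberg \cite{s84} proved that $\{w_n\}$ is the trace of a
function in $\mathrm{BMOA}$ on an interpolating sequence $\{z_n\}$
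if and only if, for some $\varepsilon>0$ and some $\beta:\D\to\C$,
\[
\sup_{z\in\D}\sum_n e^{\varepsilon|w_n-\beta(z)|-\ell(z,z_n)}<\infty.
\]

\item B\o e and Nicolau \cite{bn04} determined the sequences on which
\emph{every} $d$-Lipschitz function extends to a Bloch function. They
are the unions of two separated sequences for which
$\sharp\{n:\rho(z,z_n)<r\}\le C(1-r)^{-\alpha}$ with some
$\alpha<1$, uniformly in $z$ and $r$. Pascuas \cite{p07} derived the
sufficiency from Sundberg's theorem.

\item Makarov \cite{m90} related Bloch functions to dyadic martingales
with bounded increments. Martingales on shifted grids were used by
Nicolau and Soler i Gibert \cite{ns20} for approximation in the Zygmund
class, and by Hu and Zhou \cite{hz26} in their recent description of
the closure of $H^\infty$ in $\B$.
\end{itemize}

Dayan, Llinares and Perfekt \cite{dlp} posed the problem of
characterizing $\B|_Z$ for a given interpolating sequence $Z$.
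They found two necessary conditions of Sundberg's type.

\begin{letterthm}[\cite{dlp}]\label{thmA}
Let $\{z_n\}$ satisfy \eqref{carleson}. Let $f\in\B$, $w_n:=f(z_n)$, and
$\beta:=f$. Then, for some $\varepsilon>0$,
\begin{equation}\label{dlp1}
\sup_{z\in\D}\sup_{r\in(0,1)}\sum_{\rho(z,z_n)<r}
\exp\left(\frac{\varepsilon|w_n-\beta(z)|^2}{-\log(1-r^2)}
-\ell(z,z_n)\right)<\infty
\end{equation}
and, with $0/0$ read as $0$,
\begin{equation}\label{dlp2}
\sup_{z\in\D}\sup_{s>0}\ s\,\sharp\left\{n:
\exp\left(\frac{\varepsilon|w_n-\beta(z)|^2}{\ell(z,z_n)}
-\ell(z,z_n)\right)>s\right\}<\infty.
\end{equation}
\end{letterthm}

They asked \cite[Question 1]{dlp} whether, for an interpolating
sequence, the existence of $\varepsilon$ and $\beta$ satisfying either
\eqref{dlp1} or \eqref{dlp2} implies that $\{w_n\}\in\B|_Z$. They also
drew attention to the corresponding restriction problem for real Bloch
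martingales, which amounts to prescribing $\re f$ on $Z$.
To our knowledge, these problems have remained open.

In this article we characterize $\B|_E$ for every set $E\subset\D$,
with no assumption of separation or density, and determine the trace
seminorm within the factor $8/\pi$. On interpolating sequences we
solve the problem for real parts by a dyadic recursion, and we find a
sharp density condition under which this recursion also solves the
complex problem. Finally, we answer \cite[Question 1]{dlp} in the
negative. The precise statements are in Section \ref{s2}.

Our notation is as follows. We write $dA$ and $dm$ for the normalized
Lebesgue measures on $\D$ and on the unit circle $\T$, and we let
\[
d\nu(z):=\log\frac1{|z|^2}\,dA(z).
\]
We let $z^*:=z/|z|$ for $z\ne0$ and $0^*:=1$. Wirtinger derivatives
are denoted by $\partial$, $\bar\partial$, or by subscripts.
Sequences in $\D$ are nonempty and consist of distinct points.
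The relation $a\lesssim b$ stands for $a\le Cb$, where $C$ depends
only on the objects fixed in the statement at hand, and $a\sim b$
stands for $a\lesssim b\lesssim a$.

\section{Main results}\label{s2}

For a nonempty set $E\subset\D$ and a function $w:E\to\C$, let
\[
\|w\|_{\B|_E}:=\inf\left\{\|f\|_\B:f\in\B,\ f|_E=w\right\},
\]
where $\inf\emptyset:=\infty$. The Hahn--Banach theorem expresses this
quantity through the dual norms of all linear combinations of point
evaluations. These norms depend on cancellation across the whole disc,
and this suggests the following question.

\begin{center}
\begin{minipage}{13.8cm}
\emph{Can the existence of a Bloch extension be decided by propagating
local constraints on its values?}
\end{minipage}
\end{center}

If $f$ extends $w$ and $\|f\|_\B\le M$, then $\re(\xi f(z))$ is
$M|\xi|$-Lipschitz in $z$ and has the mean value property on complex
discs in $\D\times\C$. The next definition records the upper bounds
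for $\re(\xi f(z))$ that follow from these two facts.

\begin{definition}\label{refine}
Let $M>0$. For $(z,\xi)\in\D\times\C$ and $k\ge0$, define
\begin{align*}
h_0(z,\xi)&:=\inf_{\zeta\in E}
\left\{M|\xi|\,d(z,\zeta)+\re(\xi w(\zeta))\right\},\\
h_{k+1}(z,\xi)&:=\inf_{\zeta,s,\eta}\left\{M|\xi|\,d(z,\zeta)+
\int_\T h_k(\zeta+\lambda s,\xi+\lambda\eta)\,dm(\lambda)\right\},
\end{align*}
where the second infimum is over $\zeta\in\D$, $\eta\in\C$, and
$s\in\C$ with $|s|\le(1-|\zeta|)/2$. We say that $w$ is
\emph{$M$-consistent} if $h_k(0,0)=0$ for all $k$. The \emph{critical
constant} $M_E(w)$ is the infimum of all such $M$.
\end{definition}

By induction and Fatou's lemma, each $h_k$ is upper semicontinuous
with values in $[-\infty,\infty)$, so the integrals are well defined.
Also, $h_{k+1}\le h_k$ and $h_0(0,0)=0$. Consistency says that the
iteration never arrives at the false inequality $\re(0\cdot f(0))<0$.
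Our main theorem shows that there is no other obstruction.

\begin{theorem}\label{trace}
For every nonempty $E\subset\D$ and every $w:E\to\C$,
\[
M_E(w)\le\|w\|_{\B|_E}\le\frac8\pi M_E(w).
\]
In particular, $w\in\B|_E$ if and only if $w$ is $M$-consistent for
some $M$.
\end{theorem}

In this generality the criterion is an infinite iteration and not a
closed inequality. It is similar in spirit to the Glaeser refinements
in Fefferman's solution of Whitney's problem \cite{f06}. The use of
iterated circle means to compute plurisubharmonic envelopes is due to
Edgar \cite{e85}; see also \cite{bs92}. To prove that given data
extend, it is often easier to exhibit one object of the following kind.

\begin{definition}\label{barrier}
Let $\Lambda:\D\to(0,\infty)$ be continuous. A \emph{$\Lambda$-barrier}
is a continuous plurisubharmonic function $h:\D\times\C\to\mathbb R$
such that
\begin{itemize}
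\item[(i)] $h(z,t\xi)=th(z,\xi)$ for all $t\ge0$;
\item[(ii)] for each $\xi$, the function $h(\cdot,\xi)$ is locally
Lipschitz and $|\nabla_zh(z,\xi)|\le\Lambda(z)|\xi|$ for almost every $z$.
\end{itemize}
Its \emph{fibres} are the sets
\[
K_h(z):=\left\{x\in\C:\re(\xi x)\le h(z,\xi)\ \text{for all}\
\xi\in\C\right\}.
\]
If $\Lambda(z)=M/(1-|z|^2)$, we call $h$ a \emph{Bloch barrier with
constant $M$}. In this case (ii) is equivalent to
$|h(z,\xi)-h(\zeta,\xi)|\le M|\xi|\,d(z,\zeta)$.
\end{definition}

By Lemma \ref{convex} below, $h(z,\cdot)$ is convex. Hence the fibres are
nonempty compact convex sets and
\begin{equation}\label{support}
h(z,\xi)=\max_{x\in K_h(z)}\re(\xi x).
\end{equation}

\begin{theorem}\label{selection}
Let $h$ be a Bloch barrier with constant $M$. Then there exists
$f\in\B$ with $\|f\|_\B\le8M/\pi$ such that
\begin{itemize}
\item[\rm(i)] $K_h(z)=\{f(z)\}$ whenever $K_h(z)$ is a single point;
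\item[\rm(ii)] $\dist(f(z),K_h(z))\le CM$ for all $z\in\D$, where $C$
is an absolute constant.
\end{itemize}
\end{theorem}

Theorems \ref{trace} and \ref{selection} are proved in Subsection
\ref{s33}. The closest relatives of Theorem \ref{selection} are the
selection theorems for convex fibres of Alexander and Wermer
\cite{aw85}, S\l odkowski \cite{sl86}, and Berndtsson and Ransford
\cite{br86}, which produce bounded analytic functions. The new point
is that the Lipschitz constant of the fibres passes to the analytic
function, however large the fibres are. The number $8/\pi$ is also
the norm of the Bergman projection from $L^\infty$ to $\B$, found by
Per\"al\"a \cite{pe12}. We do not claim that it is optimal here.

For real parts, the iteration can be replaced by a recursion on a tree.
For $\tau\in\T$ and $j\ge0$, let $\mathcal D_j^\tau$ consist of the arcs
\[
\left\{\tau e^{2\pi i\vartheta}:p2^{-j}\le\vartheta<(p+1)2^{-j}\right\},
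\qquad p\in\{0,\ldots,2^j-1\}.
\]
For $z\in\D$, let $j(z)$ be the integer $j$ with
$2^{-j-1}<1-|z|\le2^{-j}$, and let $I^\tau(z)$ be the arc of
$\mathcal D^\tau_{j(z)}$ that contains $z^*$.

\begin{definition}\label{dyadic}
Let $Z=\{z_n\}$ have no accumulation point in $\D$, and let
$w=\{w_n\}$ be real. Fix $M>0$, $\tau\in\T$, and an integer $N\ge0$.
Let $A_I:=-\infty$ and $B_I:=\infty$ for $I\in\mathcal D_{N+1}^\tau$.
For $j=N,\ldots,0$ and $I\in\mathcal D_j^\tau$ with halves $I'$ and $I''$, let
\begin{align*}
A_I&:=\max\left\{\frac{A_{I'}+A_{I''}}2,\ A_{I'}-M,\ A_{I''}-M,\
\max_{I^\tau(z_n)=I}w_n-M\right\},\\
B_I&:=\min\left\{\frac{B_{I'}+B_{I''}}2,\ B_{I'}+M,\ B_{I''}+M,\
\min_{I^\tau(z_n)=I}w_n+M\right\},
\end{align*}
where $\max\emptyset:=-\infty$ and $\min\emptyset:=\infty$.
The \emph{dyadic critical constant} $D_Z(w)$ is the infimum of all $M$
such that $A_I\le B_I$ for all $\tau$, $N$, and $I$.
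\end{definition}

\begin{theorem}\label{real}
For $Z$ and $w$ as in Definition \ref{dyadic},
\[
D_Z(w)\sim\inf_{f\in\B}\left\{\|f\|_\B+\sup_n|\re f(z_n)-w_n|\right\}
\]
with absolute constants. In particular, if $Z$ is interpolating, then
$w=\re f|_Z$ for some $f\in\B$ if and only if $D_Z(w)<\infty$.
\end{theorem}

We prove Theorem \ref{real} in Subsection \ref{s41}. The next result
gives a sharp condition under which real and imaginary parts can be
tested separately. For a nondecreasing function
$\psi:[0,\infty)\to[0,\infty)$, consider the following strengthening of
\eqref{carleson}:
\begin{equation}\label{psi}
\sup_{z\in\D}\sum_ne^{-\ell(z,z_n)+\psi(\ell(z,z_n))}<\infty.
\end{equation}

\begin{theorem}\label{complex}
\begin{itemize}
\item[\rm(i)] Let $Z$ be separated and satisfy \eqref{psi} with
$\psi(t)=\delta\sqrt t$ for some $\delta>0$. Then a complex sequence
$w$ belongs to $\B|_Z$ if and only if
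\[
D_Z(\re w)+D_Z(\im w)<\infty.
\]
\item[\rm(ii)] If $\psi(t)=o(\sqrt t)$ as $t\to\infty$, then there is a
separated sequence satisfying \eqref{psi} for which this equivalence
fails.
\end{itemize}
\end{theorem}

Our last theorem answers \cite[Question 1]{dlp}.

\begin{theorem}\label{negative}
There exists an interpolating sequence $Z$ with the following properties.
\begin{itemize}
\item[\rm(i)] Some real sequence $w$ and some real function $\beta$
satisfy both \eqref{dlp1} and \eqref{dlp2} for every $\varepsilon>0$,
although $w\ne\re f|_Z$ for every $f\in\B$.
\item[\rm(ii)] There exists $w\in\B|_Z$ with $\bar w\notin\B|_Z$.
\end{itemize}
\end{theorem}

By (ii), traces of Bloch functions cannot be characterized by any
condition that, like Sundberg's, only asks for a function
$\beta:\D\to\C$ with bounds on the moduli $|w_n-\beta(z)|$.
Theorem \ref{complex}(i) is proved in Subsection \ref{s42}, and
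Theorems \ref{complex}(ii) and \ref{negative} in Subsection \ref{s51}.

The rest of the article has three parts. Section \ref{s3} develops
barriers and treats arbitrary sets. Section \ref{s4} treats the dyadic
recursion. Section \ref{s5} contains the examples and the extension of
Theorem \ref{trace} to analytic H\"older and growth spaces.

\section{Plurisubharmonic characterizations}\label{s3}

Theorems \ref{trace} and \ref{selection} will follow from a selection
theorem for a general majorant $\Lambda$.

\begin{theorem}\label{general}
Let $h$ be a $\Lambda$-barrier with $\int_\D\Lambda\,d\nu<\infty$, and
let $x_0\in K_h(0)$. Then there exists a measurable function $b$ with
$|b|\le\Lambda$ such that the analytic function
\begin{equation}\label{formula}
f(\zeta):=x_0+\int_\D\frac{\zeta\,b(z)}{(1-\zeta\bar z)^2}\,d\nu(z)
\end{equation}
satisfies $K_h(\zeta)=\{f(\zeta)\}$ whenever $K_h(\zeta)$ is a single
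point and, for every $\zeta\in\D$,
\begin{equation}\label{error}
\dist(f(\zeta),K_h(\zeta))\le3(1-|\zeta|^2)
\int_\D\frac{\Lambda(z)}{|z-\zeta||1-\zeta\bar z|^2}\,d\nu(z).
\end{equation}
\end{theorem}

Its proof, in Subsection \ref{s32}, rests on a differential inequality
that we establish first.

\subsection{Barriers along harmonic functions}\label{s31}

We begin with a classical fact and include its short proof.

\begin{lemma}\label{convex}
Let $v\not\equiv-\infty$ be subharmonic on $\C$, with
$v(t\xi)=tv(\xi)$ for all $t>0$. Then $v$ is finite and convex.
\end{lemma}

\begin{proof}
Since $v$ is locally integrable and homogeneous, it is integrable on
$\T$. Mollifying in the angular variable, we obtain continuous
homogeneous functions $v_\epsilon$ that are smooth and subharmonic on
$\C\setminus\{0\}$ and converge to $v$ in $L^1_{\rm loc}$. The Hessian
of $v_\epsilon$ annihilates the radial direction and has nonnegative
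trace. Thus $v_\epsilon$ is convex on each line that misses $0$, and
hence on $\C$ by continuity. It follows that the convolutions of $v$
with radial mollifiers are convex. They converge to $v$ pointwise, so
$v$ satisfies the convexity inequality. If $v$ were $-\infty$ at one
point, this inequality would give $v\equiv-\infty$.
\end{proof}

If $\omega$ is analytic, then $h(z,\omega(z))$ is subharmonic. The next
lemma shows that, for harmonic $\omega$, the loss depends only on the
Lipschitz bound of $h$.

\begin{lemma}\label{key}
Let $h$ be a $\Lambda$-barrier and $\omega$ a complex-valued harmonic
function on a domain $G\subset\D$. Then $H(z):=h(z,\omega(z))$ satisfies
\[
\partial\bar\partial H\ge-\Lambda\,|\bar\partial\omega|
\]
in the sense of distributions on $G$.
\end{lemma}

\begin{proof}
The assertion is local. Average $h(z-\zeta,e^{i\vartheta}\xi)$ against
a nonnegative mollifier in $(\zeta,\vartheta)$ supported where
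$|\zeta|+|\vartheta|\le\epsilon$. The result is plurisubharmonic,
homogeneous in $\xi$, and smooth for $\xi\neq0$. It satisfies
Definition \ref{barrier}(ii) with the majorant
$\max_{|\zeta-z|\le\epsilon}\Lambda(\zeta)$. As $\epsilon\to0$, the
averages and their majorants converge locally uniformly to $h$ and
$\Lambda$. Hence we may assume that $h$ is smooth for $\xi\ne0$.
We may also assume that $\omega\not\equiv0$.

Consider first a point at which $\xi:=\omega(z)\ne0$. Let
$p:=\partial\omega$ and $q:=\bar\partial\omega$. Since
$\partial\bar\partial\omega=0$, the chain rule gives
\begin{equation}\label{chain}
\partial\bar\partial H=h_{z\bar z}
+2\re\left(h_{z\bar\xi}\bar p+h_{z\xi}q\right)
+h_{\xi\bar\xi}\left(|p|^2+|q|^2\right)+2\re(h_{\xi\xi}pq).
\end{equation}
Differentiating Euler's identity $\xi h_\xi+\bar\xi h_{\bar\xi}=h$ in
$\xi$ and in $z$, we obtain
\[
h_{\xi\xi}=-\frac{\bar\xi}\xi h_{\xi\bar\xi}
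\quad\text{and}\quad
h_{z\xi}=\frac{h_z}\xi-\frac{\bar\xi}\xi h_{z\bar\xi}.
\]
With $\eta:=p-\bar q\xi/\bar\xi$, identity \eqref{chain} therefore becomes
\[
\partial\bar\partial H=
\left[h_{z\bar z}+2\re(h_{z\bar\xi}\bar\eta)+h_{\xi\bar\xi}|\eta|^2\right]
+2\re\frac{h_zq}\xi.
\]
The bracket is the Levi form of $h$ at the vector $(1,\eta)$ and so is
nonnegative. Since $2|h_z|=|\nabla_zh|\le\Lambda|\xi|$, the required
inequality holds on the open set $\{\omega\ne0\}$.

It remains to consider the zero set of $\omega$, which has area zero.
By Lemma \ref{convex} and Euler's identity,
\[
H(z)=\max_{\lambda\in\T}2\re\left(\omega(z)h_\xi(z,\lambda)\right).
\]
The functions in this maximum have locally uniformly bounded second
derivatives. Hence, near each point, $H+C|z|^2$ is subharmonic for some
$C$. Thus $\partial\bar\partial H+\Lambda|\bar\partial\omega|$ is a
measure whose negative part is absolutely continuous. This negative
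part is carried by $\{\omega=0\}$, so it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{s32}

For $\zeta\in\D\setminus\{0\}$, define
\[
\kappa_\zeta(z):=\frac\zeta{\zeta-z}+\frac{\zeta\bar z}{1-\zeta\bar z}
=\frac{\zeta(1-|z|^2)}{(\zeta-z)(1-\zeta\bar z)}
\quad\text{and}\quad
\gamma_\zeta(z):=\frac{\log\rho(z,\zeta)}{\log|\zeta|}.
\]
Both functions are harmonic on $\D\setminus\{\zeta\}$, equal $1$ at
the origin, and are $O(1-|z|)$ near $\T$. Moreover, $\gamma_\zeta>0$ and
\[
\bar\partial\kappa_\zeta(z)=\frac\zeta{(1-\zeta\bar z)^2},\qquad
\bar\partial\gamma_\zeta(z)=
\frac{\theta_\zeta}{(\bar\zeta-\bar z)(1-\zeta\bar z)},\qquad
\theta_\zeta:=\frac{1-|\zeta|^2}{\log(1/|\zeta|^2)}.
\]
Since $|\zeta|^2\le\theta_\zeta\le1$, it follows that
\begin{equation}\label{difference}
\left|\bar\partial\gamma_\zeta(z)-\bar\partial\kappa_\zeta(z)\right|
=\frac{|(\theta_\zeta-1)(1-\zeta\bar z)+1-|\zeta|^2|}
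{|z-\zeta||1-\zeta\bar z|^2}
\le\frac{3(1-|\zeta|^2)}{|z-\zeta||1-\zeta\bar z|^2}.
\end{equation}
Here and below, derivatives of these kernels are taken pointwise, away
from the singularity. Let $\phi_\zeta:=\kappa_\zeta$ if $K_h(\zeta)$
is a single point, and $\phi_\zeta:=\gamma_\zeta$ otherwise. The
purpose of this choice is that, for each $a\in\C$, the function
\begin{equation}\label{frozen}
z\mapsto h(\zeta,a\phi_\zeta(z))
\end{equation}
is harmonic on $\D\setminus\{\zeta\}$. Indeed, it equals
$\re(ax\kappa_\zeta)$ if $K_h(\zeta)=\{x\}$, and
$h(\zeta,a)\gamma_\zeta$ otherwise.

\begin{lemma}\label{dual}
Let $h$ and $\Lambda$ be as in Theorem \ref{general}. Let
$z_1,\ldots,z_N$ be distinct points of $\D\setminus\{0\}$, let
$a_1,\ldots,a_N\in\C$, and let $\omega:=\sum_na_n\phi_{z_n}$. Then
\[
h\Big(0,\sum_na_n\Big)\le\sum_nh(z_n,a_n)
+\int_\D\Lambda|\bar\partial\omega|\,d\nu.
\]
\end{lemma}

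\begin{proof}
On $G:=\D\setminus\{z_1,\ldots,z_N\}$, define
\[
U(z):=h(z,\omega(z))-\sum_nh(z_n,a_n\phi_{z_n}(z))
\quad\text{and}\quad F:=\Lambda|\bar\partial\omega|.
\]
We have to show that $U(0)\le\int_\D F\,d\nu$. By Lemma \ref{key} and
the harmonicity of \eqref{frozen}, $\partial\bar\partial U\ge-F$ on $G$.

Let $\mu(z):=\max_{x\in K_h(z)}|x|=\max_{|\xi|=1}h(z,\xi)$. This function
is continuous and, by \eqref{support}, $h(z,\cdot)$ is
$\mu(z)$-Lipschitz. For $z$ near $z_n$, we therefore have
\[
|h(z,\omega(z))-h(z_n,a_n\phi_{z_n}(z))|
\le\mu(z)|\omega(z)-a_n\phi_{z_n}(z)|+C|z-z_n||\phi_{z_n}(z)|.
\]
The right-hand side is bounded. Thus $U$ is bounded near each $z_n$.

Let $\max_n|z_n|<r<1$. The function $F$ is $O(|z-z_n|^{-1})$ near
$z_n$, so $F\in L^{3/2}_{\rm loc}(\D)$. Its Green potential $P_r$ on
$\{|z|<r\}$, normalized by $\partial\bar\partial P_r=-F$, is therefore
continuous on the closed disc and vanishes on its boundary. Also,
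\[
P_r(0)=\int_{|z|<r}F(z)\log\frac{r^2}{|z|^2}\,dA(z)\le\int_\D F\,d\nu.
\]
The function $U-P_r$ is subharmonic away from the points $z_n$ and
bounded near them, so it extends subharmonically across them. Hence
\begin{equation}\label{jensen}
U(0)\le\int_\T U(r\lambda)\,dm(\lambda)+\int_\D F\,d\nu.
\end{equation}
For $r$ near $1$, we have
$|U(r\lambda)|\lesssim(1-r)[1+\mu(r\lambda)]$. By Definition
\ref{barrier}(ii) and the continuity of $\Lambda$,
\[
\mu(r\lambda)\le\mu(0)+\int_0^r\Lambda(t\lambda)\,dt.
\]
Since $\int_0^1\int_\T(1-t)\Lambda(t\lambda)\,dm(\lambda)\,dt<\infty$,
dominated convergence shows that the first integral in \eqref{jensen}
tends to $0$ as $r\to1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We claim that there exists $b$ with $|b|\le\Lambda$ such that
\begin{equation}\label{claim}
y_b(\zeta):=x_0+\int_\D b\,\bar\partial\phi_\zeta\,d\nu\in K_h(\zeta)
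\quad\text{for all }\zeta\in\D\setminus\{0\}.
\end{equation}
Identify $\{b:|b|\le\Lambda\}$ with the unit ball of $L^\infty(\nu)$
through $b\mapsto b/\Lambda$, and give it the weak-$*$ topology.
Since $\Lambda\bar\partial\phi_\zeta\in L^1(\nu)$, each map
$b\mapsto y_b(\zeta)$ is continuous. By compactness, it suffices to
satisfy \eqref{claim} at finitely many points $z_1,\ldots,z_N$.

If this is impossible, the compact convex sets
$\prod_nK_h(z_n)$ and $\{(y_b(z_n))_n:|b|\le\Lambda\}$ in $\C^N$ are
disjoint. Separating them strictly and using \eqref{support}, we find
$a_1,\ldots,a_N$ such that, with $\omega:=\sum_na_n\phi_{z_n}$,
\[
\sum_nh(z_n,a_n)<\min_{|b|\le\Lambda}\re\sum_na_ny_b(z_n)
=\re\Big(x_0\sum_na_n\Big)-\int_\D\Lambda|\bar\partial\omega|\,d\nu.
\]
Since $x_0\in K_h(0)$, this contradicts Lemma \ref{dual}. The claim
is proved.

Define $f$ by \eqref{formula} with this $b$. Then $f(0)=x_0\in K_h(0)$.
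If $\zeta\ne0$ and $K_h(\zeta)$ is a single point, then
$f(\zeta)=y_b(\zeta)\in K_h(\zeta)$. At all other points,
\eqref{error} follows from \eqref{claim} and \eqref{difference}.
\end{proof}

\subsection{Proofs of Theorems \ref{trace} and \ref{selection}}\label{s33}

\begin{proof}[Proof of Theorem \ref{selection}]
Apply Theorem \ref{general} with $\Lambda(z)=M/(1-|z|^2)$ and any
$x_0\in K_h(0)$. The resulting function $f$ satisfies (i). Since
$t\log(1/t)\le1-t$ on $(0,1)$,
\begin{equation}\label{weight}
\Lambda\,d\nu\le M\,(dA+d\nu).
\end{equation}
The substitution $z=(\zeta-u)/(1-\bar\zeta u)$ gives
\begin{equation}\label{fourpi}
\int_\D\frac{1-|\zeta|^2}{|1-\zeta\bar z|^3}\,dA(z)
=\int_\D\frac{dA(u)}{|1-\bar\zeta u|}
\le\int_\D\frac{dA(u)}{|1-u|}=\frac4\pi.
\end{equation}
Here the inequality follows from Parseval's identity for
$(1-\bar\zeta u)^{-1/2}$, and the last equality from polar coordinates
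centred at $1$. The same substitution gives
\[
\int_\D\frac{1-|\zeta|^2}{|z-\zeta||1-\zeta\bar z|^2}\,dA(z)
=\int_\D\frac{dA(u)}{|u||1-\bar\zeta u|}\lesssim1.
\]
Moreover, $d\nu\lesssim dA$ for $|z|\ge1/2$, and
$\int_{|z|<1/2}|z-\zeta|^{-1}\,d\nu(z)\lesssim1$ uniformly in $\zeta$.
Thus \eqref{error} and \eqref{weight} imply (ii).

Differentiating \eqref{formula}, we obtain
\begin{equation}\label{derivative}
|f'(\zeta)|=\left|\int_\D\frac{1+\zeta\bar z}{(1-\zeta\bar z)^3}
b(z)\,d\nu(z)\right|\le2\int_\D\frac{\Lambda(z)}{|1-\zeta\bar z|^3}\,d\nu(z).
\end{equation}
For $|z|\ge1/2$, we have $\log(1/|z|^2)\lesssim|1-\zeta\bar z|$.
Together with \eqref{weight} and \eqref{fourpi}, this yields
\begin{equation}\label{almost}
(1-|\zeta|^2)|f'(\zeta)|\le M\left[\frac8\pi
+C(1-|\zeta|^2)\log\frac e{1-|\zeta|^2}\right]
\end{equation}
with an absolute constant $C$.

To remove the last term, choose automorphisms $T_j$ of $\D$ with
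$|T_j(0)|\to1$. Then $|T_j(z)|\to1$ for each $z\in\D$. The function
$h(T_j^{-1}(z),\xi)$ is again a Bloch barrier with constant $M$. Let
$f_j$ be the function obtained from it as above. Then $f_j\circ T_j$
satisfies (i) and (ii) for $h$, so these functions are locally
uniformly bounded. Any subsequential limit satisfies (i) and (ii).
By \eqref{almost} and the identity
$(1-|z|^2)|T_j'(z)|=1-|T_j(z)|^2$, its Bloch seminorm is at most
$8M/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Suppose that $f|_E=w$ and $M>\|f\|_\B$. Then
\[
\re(\xi f(z))\le M|\xi|\,d(z,\zeta)+\re(\xi f(\zeta)),
\]
and $\re(\xi f(z))$ is pluriharmonic on $\D\times\C$. By induction,
$h_k(z,\xi)\ge\re(\xi f(z))$ for all $k$. Hence $w$ is $M$-consistent,
which proves the first inequality.

Conversely, suppose that $w$ is $M$-consistent, and let
$h:=\lim_kh_k$. This is an upper semicontinuous function with
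$h(0,0)=0$. By induction, $h_k(z,t\xi)=th_k(z,\xi)$ for $t>0$, and $h$
inherits this property. Monotone convergence gives
\[
h(z,\xi)\le M|\xi|\,d(z,\zeta)+
\int_\T h(\zeta+\lambda s,\xi+\lambda\eta)\,dm(\lambda)
\]
for all admissible $\zeta$, $s$, and $\eta$. The choice $\zeta=z$
shows that $h$ is plurisubharmonic. The choice $s=\eta=0$ shows that
\begin{equation}\label{lip}
h(z,\xi)\le h(\zeta,\xi)+M|\xi|\,d(z,\zeta).
\end{equation}
In particular, $h(z,0)=0$ for every $z$. By Lemma \ref{convex},
$h(z,\cdot)$ is finite and convex, and then $h$ is continuous by
\eqref{lip}. Thus $h$ is a Bloch barrier with constant $M$.

For $\zeta\in E$, we have
$h(\zeta,\xi)\le h_0(\zeta,\xi)\le\re(\xi w(\zeta))$ for all $\xi$.
Hence the nonempty set $K_h(\zeta)$ equals $\{w(\zeta)\}$.
Theorem \ref{selection} now provides $f$ with $f|_E=w$ and
$\|f\|_\B\le8M/\pi$.
\end{proof}

\section{Dyadic characterizations}\label{s4}

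In this section we prove Theorems \ref{real} and \ref{complex}(i).
The first concerns harmonic functions only. For the second, we pass
from harmonic to analytic functions by constructing a barrier.

\subsection{Proof of Theorem \ref{real}}\label{s41}

Averaging over shifted grids goes back to Garnett and Jones
\cite{gj82} and was adapted to the Zygmund class in \cite{ns20}.
Hu and Zhou \cite[Section 2]{hz26} combine it with the choice of a
martingale inside prescribed intervals in order to construct bounded
approximants. We use the same scheme, with the intervals of
Definition \ref{dyadic}.

\begin{lemma}\label{tree}
Fix $M$, $\tau$, and $N$. Then $A_I\le B_I$ for all $I$ if and only if
there exist real numbers $x_I$, $I\in\bigcup_{j\le N+1}\mathcal D_j^\tau$,
such that
\begin{equation}\label{martingale}
x_I=\frac{x_{I'}+x_{I''}}2,\qquad|x_{I'}-x_I|\le M,\qquad
|x_{I^\tau(z_n)}-w_n|\le M
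\end{equation}
for all $I\in\bigcup_{j\le N}\mathcal D_j^\tau$ and all $n$ with
$j(z_n)\le N$.
\end{lemma}

\begin{proof}
If \eqref{martingale} holds, induction from the level $N+1$ to the
level $0$ gives $A_I\le x_I\le B_I$.

Conversely, assume that $A_I\le B_I$ for all $I$. Since $A_I<\infty$
and $B_I>-\infty$, we can choose a real number
$x_\T\in[A_\T,B_\T]$. Suppose that $x=x_I\in[A_I,B_I]$ has been chosen.
The three nonempty intervals
\[
[-M,M],\qquad[A_{I'}-x,B_{I'}-x],\qquad[x-B_{I''},x-A_{I''}]
\]
meet pairwise, by the first three entries in the definitions of $A_I$
and $B_I$. Hence they have a common point $y$. Let $x_{I'}:=x+y$ and
$x_{I''}:=x-y$, and continue. The last condition in \eqref{martingale}
follows from the fourth entries.
\end{proof}

The next estimate is well known; see \cite{m90} or
\cite[Lemma 2.1]{hz26}. We write $f_I$ for the mean of $f$ over $I$.

\begin{lemma}\label{means}
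If $f$ is analytic near $\overline\D$, then
$|f_{I^\tau(z)}-f(z)|\le C\|f\|_\B$ for all $z\in\D$ and $\tau\in\T$,
where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $I:=I^\tau(z)$. If $I=\T$, then $f_I=f(0)$ and $|z|<1/2$, so the
estimate is clear. Otherwise, apply Cauchy's theorem to
$[f(\zeta)-f(z)]/\zeta$ on the box
$\{r\lambda:\lambda\in I,\ 1-m(I)\le r\le1\}$. On the three sides other
than $I$,
\[
|f(\zeta)-f(z)|\le\|f\|_\B\,d(z,\zeta)
\lesssim\|f\|_\B\log\frac{e\,m(I)}{1-|\zeta|}.
\]
The integral of the right-hand side over these sides is at most
$C\|f\|_\B\,m(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
All constants in this proof are absolute. Let $f\in\B$ and
$S>\|f\|_\B+\sup_n|\re f(z_n)-w_n|$. Fix $\tau$ and $N$. For $r<1$
close to $1$, the dilate $g(z):=f(rz)$ satisfies $\|g\|_\B\le S$ and
$|\re g(z_n)-w_n|\le S$ at the finitely many points with
$j(z_n)\le N$. Let $x_I:=\re g_I$. If $I'$ is a half of
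$I\in\mathcal D_j^\tau$ and $\lambda\in I'$, then $I$ and $I'$ are the
arcs assigned to $(1-\frac342^{-j})\lambda$ and
$(1-\frac382^{-j})\lambda$. These points are at a bounded hyperbolic
distance. Lemma \ref{means} therefore gives \eqref{martingale} with
$M=CS$, and Lemma \ref{tree} gives $D_Z(w)\lesssim S$.

Conversely, let $M$ be admissible in the definition of $D_Z(w)$, and
fix $N$. For each $\tau$, choose numbers $x_I^\tau$ by Lemma
\ref{tree}. The conditions \eqref{martingale} depend only on the
positions of finitely many arcs $I^\tau(z_n)$ in the tree. Hence the
choice can be made piecewise constant in $\tau$. Write
\[
F^\tau:=\sum_{I\in\mathcal D_{N+1}^\tau}x_I^\tau\mathbf 1_I
=x_\T^\tau+\sum_{k=0}^Ne_k^\tau,
\]
where $e_k^\tau$ is constant on each arc of $\mathcal D_{k+1}^\tau$,
has mean zero on each arc of $\mathcal D_k^\tau$, and satisfies
$|e_k^\tau|\le M$. Let $e_k^\tau:=0$ for $k>N$. Let $u$ be the Poisson
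integral of the bounded real function $\int_\T F^\tau\,dm(\tau)$.

Fix $z\in\D$, let $j:=j(z)$, and let $Q$ be either of the kernels
\[
Q_0(\lambda):=\frac{1-|z|^2}{|\lambda-z|^2},\qquad
Q_1(\lambda):=\frac{(1-|z|^2)\lambda}{(\lambda-z)^2}.
\]
They represent $u(z)$ and $(1-|z|^2)\partial u(z)$, and their integrals
are $1$ and $0$, respectively. In both cases $|Q|=Q_0$, and the total
variation of $Q$ on $\T$ is at most $C2^j$. For $k\ge j$, the
cancellation of $e_k^\tau$ gives
\[
\left|\int_\T Qe_k^\tau\,dm\right|\lesssim M2^{j-k}.
\]
For $k<j$, the set of $\tau$ for which $\lambda$ and $z^*$ lie in
different arcs of $\mathcal D_{k+1}^\tau$ has measure at most
$C\min\{1,2^k|\lambda-z^*|\}$. Hence
\begin{align*}
\int_\T\left|\int_\T Q\left[e_k^\tau-e_k^\tau(z^*)\right]dm\right|dm(\tau)
&\lesssim M2^{k/2}\int_\T Q_0(\lambda)|\lambda-z^*|^{1/2}\,dm(\lambda)\\
&\lesssim M2^{(k-j)/2}.
\end{align*}
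Summing over $k$, we conclude that
\[
\Big|u(z)-\int_\T\Big[x_\T^\tau+\sum_{k<j}e_k^\tau(z^*)\Big]dm(\tau)\Big|
+(1-|z|^2)|\partial u(z)|\lesssim M.
\]
If $j\le N$, the expression in square brackets equals
$x^\tau_{I^\tau(z)}$. Let $f_N$ be analytic with $\re f_N=u$ and
$\im f_N(z_1)=0$. Since $f_N'=2\partial u$, we have
$\|f_N\|_\B\lesssim M$ and $|\re f_N(z_n)-w_n|\lesssim M$ whenever
$j(z_n)\le N$. A subsequence of $\{f_N\}$ converges locally uniformly,
and its limit $f$ satisfies
$\|f\|_\B+\sup_n|\re f(z_n)-w_n|\lesssim M$.

If $Z$ is interpolating, the bounded error is removed by adding a
function in $H^\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{complex}(i)}\label{s42}

The main step is the following proposition, which needs no separation.

\begin{proposition}\label{conjugate}
Let $Z$ satisfy \eqref{psi} with $\psi(t)=\delta\sqrt t$ for some
$\delta>0$. Then, for every $g\in\B$, there exists $f\in\B$ such that
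$f-\bar g$ is bounded on $Z$.
\end{proposition}

We use a barrier whose fibres are discs centred at $\overline{g(z)}$.
Families of discs were used in a similar way for the
$\bar\partial$-equation in \cite{br86}. The radii come from the next
lemma, in which
\[
\widetilde\partial:=(1-|z|^2)\partial\quad\text{and}\quad
\widetilde\Delta:=(1-|z|^2)^2\partial\bar\partial.
\]

\begin{lemma}\label{radius}
Let $Z$ be as in Proposition \ref{conjugate}, and let
$\sigma:=\min\{\delta/2,1\}$. Then there exists a $C^2$ function
$R:\D\to[2,\infty)$, bounded on $Z$, such that
\[
|\widetilde\partial R|\le1\quad\text{and}\quad
R\,\widetilde\Delta R\ge\frac{\sigma^2}8+2|\widetilde\partial R|^2.
\]
\end{lemma}

\begin{proof}
Let $\ell_n(z):=\ell(z,z_n)$. From
\[
\ell_n(z)=\log|1-\bar z_nz|^2-\log(1-|z|^2)-\log(1-|z_n|^2),
\]
we obtain $\widetilde\Delta\ell_n=1$ and
$|\widetilde\partial\ell_n|=\rho(\cdot,z_n)\le1$. For $t\ge0$, let
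\[
\Phi(t):=e^{-t+\sigma\sqrt{t+1}}\quad\text{and}\quad
q(t):=\frac\sigma{2\sqrt{t+1}}\le\frac12.
\]
Then $\Phi'=-(1-q)\Phi$ and $\Phi''=[(1-q)^2+q']\Phi\le(1-q)^2\Phi$.
Consequently, $|\widetilde\partial[\Phi(\ell_n)]|\le\Phi(\ell_n)$ and
\begin{equation}\label{super}
\widetilde\Delta[\Phi(\ell_n)]
\le-q(\ell_n)[1-q(\ell_n)]\Phi(\ell_n)
\le-\frac\sigma{4\sqrt{\ell_n+1}}\Phi(\ell_n).
\end{equation}
By assumption,
\[
S:=\sup_{z\in\D}\sum_n\Phi(\ell_n(z))e^{\sigma\sqrt{\ell_n(z)+1}}<\infty.
\]
Let $U:=\sum_n\Phi(\ell_n)$. On a compact subset of $\D$, the first
and second derivatives of $\ell_n$ are bounded uniformly in $n$.
There, $\Phi(\ell_n)$ and its derivatives of order at most two are
$O(\Phi(\ell_n(0)))$. Hence $U$ is of class $C^2$ and may be
differentiated termwise.

Define $R:=\log(e^2S/U)$. Since $U\le S$ and $U(z_n)\ge1$, we have
$R\ge2$ on $\D$ and $R\le\log(e^2S)$ on $Z$. Also,
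$|\widetilde\partial R|=|\widetilde\partial U|/U\le1$. At a fixed point,
the terms with $\sigma\sqrt{\ell_n+1}>R$ contribute at most
$Se^{-R}=U/e^2$ to $U$. The other terms thus contribute at least
$U/2$, and \eqref{super} gives
$-\widetilde\Delta U\ge\sigma^2U/(8R)$. Therefore
\[
\widetilde\Delta R=-\frac{\widetilde\Delta U}U+|\widetilde\partial R|^2
\ge\frac{\sigma^2}{8R}+|\widetilde\partial R|^2.
\]
Multiplying by $R\ge2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conjugate}]
We may assume that $\|g\|_\B\le1$. Let $R$ be as in Lemma
\ref{radius}, let $c:=4/\sigma$, and define
\[
h(z,\xi):=\re\left(\xi\overline{g(z)}\right)+cR(z)|\xi|.
\]
For $\xi\ne0$,
\[
h_{z\bar z}=c|\xi|R_{z\bar z},\qquad
h_{\xi\bar\xi}=\frac{cR}{4|\xi|}>0,\qquad
h_{z\bar\xi}=\frac{g'}2+\frac{c\,\xi R_z}{2|\xi|}.
\]
By Lemma \ref{radius},
\begin{align*}
4(1-|z|^2)^2\left(h_{z\bar z}h_{\xi\bar\xi}-|h_{z\bar\xi}|^2\right)
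&\ge c^2R\,\widetilde\Delta R-\left(1+c|\widetilde\partial R|\right)^2\\
&\ge\frac{c^2\sigma^2}8-2=0.
\end{align*}
Thus $h$ is plurisubharmonic outside the complex hypersurface
$\{\xi=0\}$. Being continuous, it is plurisubharmonic on $\D\times\C$.
Moreover, $(1-|z|^2)|\nabla_zh|\le(1+2c)|\xi|$, so $h$ is a Bloch
barrier. Its fibre at $z$ is the closed disc with centre
$\overline{g(z)}$ and radius $cR(z)$. Theorem \ref{selection} gives
$f\in\B$ with $|f-\bar g|\le cR+C(1+2c)$ on $\D$, and the right-hand
side is bounded on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}(i)]
If $w=f|_Z$ with $f\in\B$, apply Theorem \ref{real} to $f$ and $-if$.
Conversely, assume that both dyadic constants are finite. The sequence
$Z$ is interpolating, so Theorem \ref{real} gives $f_1,f_2\in\B$ such
that, on $Z$,
\[
w=\re f_1+i\re f_2=\frac{f_1+if_2}2+\bar g,\qquad\text{where }
g:=\frac{f_1-if_2}2.
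\]
By Proposition \ref{conjugate} and a correction in $H^\infty$, we have
$\bar g|_Z\in\B|_Z$. Hence $w\in\B|_Z$.
\end{proof}

\section{Applications to specific sequences and spaces}\label{s5}

Subsection \ref{s51} studies one family of sequences, which supplies
all our counterexamples. Subsection \ref{s52} applies Theorem
\ref{general} to other majorants.

\subsection{Sequences on concentric circles}\label{s51}

Let $k_0\ge1$, and let $L=\{L_k\}_{k\ge k_0}$ be a nondecreasing
sequence of integers with $1\le L_k\le k$. Let
$\epsilon_k:=2^{-k-L_k}$,
\[
Z_k:=\left\{(1-\epsilon_k)e^{2\pi ip2^{-k}}:p=0,\ldots,2^k-1\right\},
\quad\text{and}\quad Z_L:=\bigcup_{k\ge k_0}Z_k.
\]
The sequence $Z_L$ is separated, because
$\epsilon_{k+1}\le\epsilon_k/2$ and $\epsilon_k\le2^{-k}$.
With $r_k:=1-2^{-k}$, a circular arc followed by a radial segment shows that
\begin{equation}\label{near}
d(z,Z_k)\le CL_k\quad\text{whenever }|z|=r_k.
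\end{equation}

\begin{lemma}\label{layers}
Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing with
$\psi(t)=o(t)$. If $\sum_k2^{-L_k}e^{\psi(8k)}<\infty$, then $Z_L$
satisfies \eqref{psi}.
\end{lemma}

\begin{proof}
Fix $z\in\D$ and let $y:=1-|z|$. For $\zeta\in Z_k$,
\begin{equation}\label{kernel}
\frac{y\epsilon_k}4\le e^{-\ell(z,\zeta)}
=\frac{(1-|z|^2)(1-|\zeta|^2)}{|1-\bar\zeta z|^2}
\lesssim\frac{y\epsilon_k}{(y+\epsilon_k+|z^*-\zeta^*|)^2}.
\end{equation}
In each $Z_k$, choose a point $\zeta_k$ that minimizes
$|z^*-\zeta^*|$. Since $e^{-t+\psi(t)}\lesssim e^{-t/2}$, the total
contribution of these points to \eqref{psi} is at most
\[
C\sum_k\min\left\{\frac y{\epsilon_k},\frac{\epsilon_k}y\right\}^{1/2}
\lesssim1.
\]
For the other points, let $s_k:=\log(1+2^{-k}/y)$. By \eqref{kernel},
\[
\sum_{\zeta\in Z_k\setminus\{\zeta_k\}}e^{-\ell(z,\zeta)}
\lesssim\sum_{p\ge1}\frac{y\epsilon_k}{(y+p2^{-k})^2}
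\lesssim\frac{2^ky\epsilon_k}{y+2^{-k}}=2^{-L_k}e^{-s_k}.
\]
Since $\log(1/y)\le s_k+k\log2$ and $L_k\le k$, the lower bound in
\eqref{kernel} gives $\ell(z,\zeta)\le s_k+4k$. Hence
$\psi(\ell(z,\zeta))\le\psi(2s_k)+\psi(8k)$. As
$\psi(2s)-s$ is bounded above on $[0,\infty)$, the set
$Z_k\setminus\{\zeta_k\}$ contributes at most
$C2^{-L_k}e^{\psi(8k)}$ to \eqref{psi}. We now sum over $k$.
\end{proof}

\begin{lemma}\label{obstruction}
Assume that $L_k=o(\sqrt k)$. Let $\beta(z):=\sqrt{\ell(z,0)}$ and
$g(z):=\sum_{p\ge0}z^{2^p}$. Then, for every $f\in\B$, both
$\re f-\beta$ and $f-\bar g$ are unbounded on $Z_L$.
\end{lemma}

\begin{proof}
On $Z_k$ we have $\beta\ge\sqrt{k\log2}$. If $\re f-\beta$ were bounded
on $Z_L$, then \eqref{near} and the mean value property would give
\[
\re f(0)=\int_\T\re f(r_k\lambda)\,dm(\lambda)\ge\sqrt{k\log2}-CL_k.
\]
This is impossible for large $k$.

The function $g$ is a lacunary series with bounded coefficients, so
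$g\in\B$; see \cite{acp}. Thus $f-\bar g$ is $d$-Lipschitz. If it were
bounded on $Z_L$, then \eqref{near} would give $|f-\bar g|\le CL_k$ on
the circle $|z|=r_k$. Keeping only the negative frequencies in
Parseval's identity, we would obtain
\[
C^2L_k^2\ge\sum_{p=0}^kr_k^{2^{p+1}}\ge\frac{k+1}{16},
\]
which is again impossible for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}(ii)]
Let $L_k:=\lceil2\psi(8k)+k^{1/4}\rceil$. Then $L_k=o(\sqrt k)$, and
we choose $k_0$ so that $L_k\le k$ for $k\ge k_0$. Since
$2^{-L_k}e^{\psi(8k)}\le2^{-k^{1/4}}$, Lemma \ref{layers} shows that
$Z:=Z_L$ satisfies \eqref{psi}. Let $w:=\bar g|_Z$, with $g$ as in Lemma
\ref{obstruction}. Then $\re w=\re g|_Z$ and $\im w=\re(ig)|_Z$, so
both dyadic constants are finite by Theorem \ref{real}. However,
$w\notin\B|_Z$ by Lemma \ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
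Let $Z:=Z_L$ with $L_k:=\lceil k^{1/4}\rceil$. By Lemma \ref{layers}
with $\psi=0$, this sequence is interpolating. Lemma \ref{obstruction}
gives (ii) with $w:=g|_Z$.

For (i), let $\beta$ be as in Lemma \ref{obstruction}, and let
$w_n:=\beta(z_n)$. That lemma shows that $w\ne\re f|_Z$ for all
$f\in\B$. Expanding the logarithms, we find that
\[
\ell(z,\zeta)=\sum_{p\ge1}\frac{|z^p-\zeta^p|^2}p.
\]
Thus $\sqrt\ell$ is a metric, and hence
$|w_n-\beta(z)|^2\le\ell(z,z_n)$. Each of the exponentials in
\eqref{dlp1} and \eqref{dlp2} is therefore at most
$e^{\varepsilon-\ell(z,z_n)}$. Both conditions now follow from
\eqref{carleson} and Chebyshev's inequality.
\end{proof}

\begin{remark}
Theorem \ref{complex}(i) applies to sequences that are not covered by
\cite{bn04}. If $L_k=\lceil\sqrt k\rceil$, then $Z_L$ satisfies
\eqref{psi} with $\psi(t)=\sqrt t/5$, by Lemma \ref{layers}. On the
other hand, the Lipschitz function $d(0,\cdot)$ is comparable to $k$ on
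$Z_k$. The mean value argument of Lemma \ref{obstruction} shows that
its restriction does not belong to $\B|_{Z_L}$.
\end{remark}

\subsection{Analytic H\"older and growth spaces}\label{s52}

For $\alpha\in(0,2)$, let $\B_\alpha$ consist of the analytic
functions $f$ on $\D$ with
\[
\|f\|_{\B_\alpha}:=\sup_{z\in\D}(1-|z|^2)^\alpha|f'(z)|<\infty.
\]
For $\alpha<1$, this is the analytic H\"older space of order
$1-\alpha$. For $\alpha>1$, it is the space of analytic functions of
growth $O((1-|z|)^{1-\alpha})$. Let $d_\alpha$ be the path distance
for the length element $(1-|z|^2)^{-\alpha}|dz|$, and define
$M_E^\alpha(w)$ as in Definition \ref{refine} with $d_\alpha$ in place
of $d$.

\begin{theorem}\label{holder}
Let $\alpha\in(0,2)$. There exists a constant $C_\alpha$ such that, for
every nonempty $E\subset\D$ and every $w:E\to\C$,
\[
M_E^\alpha(w)\le\inf\left\{\|f\|_{\B_\alpha}:f\in\B_\alpha,\ f|_E=w\right\}
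\le C_\alpha M_E^\alpha(w).
\]
\end{theorem}

\begin{proof}
With $d_\alpha$ in place of $d$, the proof of Theorem \ref{trace}
gives the first inequality. It also shows that $M$-consistency
produces a $\Lambda$-barrier $h$ with
$\Lambda(z)=M(1-|z|^2)^{-\alpha}$ and $K_h(\zeta)=\{w(\zeta)\}$ on $E$.
Since $\alpha<2$, we have $\int_\D\Lambda\,d\nu<\infty$. Theorem
\ref{general} thus gives an analytic extension $f$ of $w$ that
satisfies \eqref{derivative}. We use the standard estimate
\cite[Theorem 1.7]{hkz}
\[
\int_\D\frac{(1-|z|^2)^t}{|1-\zeta\bar z|^{2+t+c}}\,dA(z)
\le\frac{C_{t,c}}{(1-|\zeta|^2)^{c}},\qquad t>-1,\ c>0,
\]
with $t=1-\alpha$ and $c=\alpha$. It bounds the part of the integral
in \eqref{derivative} over $|z|\ge1/2$ by
$C_\alpha M(1-|\zeta|^2)^{-\alpha}$. The remaining part is at most
$CM$. Hence $\|f\|_{\B_\alpha}\le C_\alpha M$.
\end{proof}

\end{document}
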